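\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Aut}{\operatorname{Aut}}
\setlist{nolistsep}

\title{One-Factorizations of Vertex-Transitive Graphs of Large Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A problem going back to Stong in 1985 asks whether every connected Cayley graph of even order has a $1$-factorization. We answer it affirmatively for all large Cayley graphs on $n$ vertices of degree at least $n^{1-c}$, where $c>0$ is an absolute constant. More generally, we determine the chromatic index of every vertex-transitive graph in this range. A connected one of even order has a $1$-factorization unless it arises from the Petersen graph by taking every edge the same odd number of times and then replacing each vertex by a clique.
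\end{abstract}

\section{Introduction}

A \emph{$1$-factorization} of a graph is a partition of its edges into perfect matchings. A $d$-regular graph has chromatic index $d$ if it has a $1$-factorization, and $d+1$ otherwise, by Vizing's theorem. K\H{o}nig's theorem provides a $1$-factorization of every regular bipartite multigraph. For other graphs, the most common obstruction is a set of odd size that is left by fewer than $d$ edges. A connected vertex-transitive graph of even order has no such set, because it is $d$-edge-connected (see~\cite{GR}). The Petersen graph shows that this is not enough. However, the Petersen graph is not a Cayley graph, and the following problem, which goes back at least to Stong~\cite{Stong}, remains open.

\begin{conjecture}[see Stong~\cite{Stong}]\label{conj:Stong}
Every connected Cayley graph on a group of even order has a $1$-factorization.
\end{conjecture}

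The conjecture is known for several classes of groups, including abelian and dihedral groups~\cite{Stong} and nilpotent groups~\cite{Abd}. Its cubic case says that no snark is a Cayley graph, and this is known for solvable groups~\cite{ALZ} (see also~\cite{NS,Pot}). We prove the conjecture for all groups when the degree is large.

\begin{theorem}\label{thm:Cayley}
There exist $c>0$ and $n_0$ such that every connected Cayley graph of even order $n\ge n_0$ and degree at least $n^{1-c}$ has a $1$-factorization.
\end{theorem}

This follows from a classification for vertex-transitive graphs. Let $P$ be the Petersen graph. For $\mu\in\mathbb N$, let $P_\mu$ be the graph on all triples $(u,v,i)$, where $(u,v)$ is an ordered pair of adjacent vertices of $P$ and $1\le i\le\mu$. Two triples are adjacent if they have the same first entry, or if they have the form $(u,v,i)$ and $(v,u,i)$. So $P_\mu$ consists of ten cliques joined by a perfect matching. It has $30\mu$ vertices and degree $3\mu$.

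\begin{theorem}\label{thm:main}
There exist $c>0$ and $n_0$ such that the following holds. Let $G$ be a connected vertex-transitive graph of even order $n\ge n_0$ and degree $d\ge n^{1-c}$. Then $G$ has a $1$-factorization if and only if it is not isomorphic to $P_\mu$ for any odd~$\mu$.
\end{theorem}

Thus in this range there is exactly one exception when $n\equiv30\pmod{60}$, and none otherwise. A graph of odd order has no perfect matching, and a disconnected graph can be coloured one component at a time. Hence Theorem~\ref{thm:main} gives the chromatic index of every large vertex-transitive graph of degree at least $n^{1-c}$. To our knowledge, both theorems are new already for $d\ge\alpha n$ with $\alpha$ a small constant. We do not settle Conjecture~\ref{conj:Stong} for smaller degrees; Section~\ref{sec:conc} explains what stands in the way.

\subsection{Related work}

\subsubsection{Edge-colouring regular graphs}

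Csaba, K\"uhn, Lo, Osthus and Treglown~\cite{CKLOT} proved that every large $d$-regular graph of even order $n$ with $d\ge2\lceil n/4\rceil-1$ has a $1$-factorization. Recently Chen, Folz and Shan~\cite{CFS} proved the Overfull Conjecture for large graphs, with the degree bound lowered to about $n/4$, and they also describe the obstructions in a wider range of degrees. Their theorem gives Conjecture~\ref{conj:Stong} for $d$ above about $n/4$.

Under expansion assumptions, $1$-factorizations are known to exist in robust expanders of linear degree~\cite{KO} and in $(n,d,\lambda)$-graphs with $\lambda\le d^{1-\varepsilon}$ and $d$ large~\cite{FJ}. These results do not cover Theorem~\ref{thm:main}, since a connected vertex-transitive graph can consist of many cliques joined by a single perfect matching.

\subsubsection{Hamilton cycles in vertex-transitive graphs}

Christofides, Hladk\'y and M\'ath\'e~\cite{CHM} showed that large connected vertex-transitive graphs of linear degree are Hamiltonian. Bedert, Dragani\'c, M\"uyesser and Pavez-Sign\'e~\cite{BDMP} reached degree $n^{1-c}$ for Cayley graphs. A Hamilton cycle of even length supplies two disjoint perfect matchings, while we need $d$ of them. One cannot obtain Theorem~\ref{thm:Cayley} from Hamilton decompositions, because Bryant and Dean~\cite{BD} found connected Cayley graphs of arbitrarily large degree that have none. The graphs $P_\mu$ are instances of their construction.

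\subsection{The exceptional graphs}

We now prove the easy direction of Theorem~\ref{thm:main}. The next proposition also shows that Theorem~\ref{thm:main} implies Theorem~\ref{thm:Cayley}. The parity argument in its proof is classical (see~\cite{Sey,Lov}).

\begin{proposition}\label{prop:exception}
For odd $\mu$, the graph $P_\mu$ is connected and vertex-transitive, has no $1$-factorization, and is not a Cayley graph.
\end{proposition}

\begin{proof}
Clearly $P_\mu$ is connected, and $\Aut(P)\times S_\mu$ acts transitively on it. Each of the ten cliques has odd order and is left by $3\mu$ edges. So in a $1$-factorization, each of the $3\mu$ perfect matchings leaves each clique exactly once. We obtain $3\mu$ perfect matchings of $P$ that cover every edge exactly $\mu$ times. This is impossible, as each perfect matching of $P$ has $0$ or $2$ edges in a given $5$-cycle, and $5\mu$ is odd.

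Suppose that a group of order $30\mu$ acts transitively on $P_\mu$. The edges between the cliques are exactly those in no triangle. So the group permutes the cliques, and it acts transitively on the $30$ ordered edges of $P$. Its image in $\Aut(P)\cong S_5$ has order divisible by $30$, and so is $A_5$ or $S_5$. But $4$ does not divide $30\mu$.
\end{proof}

\section{Notation and preliminaries}

Let $c>0$ be a sufficiently small absolute constant, and let $n$ be sufficiently large in terms of $c$. From now on $G$ is a $d$-regular graph on $n$ vertices with $d\ge n/K$, where
\[
K=n^c,\qquad h=K^{-4},\qquad \rho=K^{-3},\qquad p=K^{-20},\qquad a=\lceil\rho d\rceil .
\]
Exponents written as $O(1)$ do not depend on $c$. Hence each factor $K^{O(1)}$ is negligible compared with each fixed positive power of $n$ that we use. We write $x=y\pm z$ for $|x-y|\le z$, and $[k]$ for $\{1,\dots,k\}$. We use the Chernoff--Hoeffding bounds (for independent and hypergeometric variables) and McDiarmid's inequality in their standard forms.

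For $U,W\subseteq V(G)$, let $G[U,W]$ be the bipartite graph on disjoint copies of $U$ and $W$ in which $u\in U$ is joined to $w\in W$ when $uw\in E(G)$. The graph $G[V(G),V(G)]$ is the \emph{double cover} of~$G$.

For a bipartite graph $H$, let $s_2(H)$ be the second largest singular value of its biadjacency matrix. By interlacing, deleting vertices does not increase $s_2$. By Weyl's inequality, deleting the edges of a subgraph of maximum degree $\Delta$ increases $s_2$ by at most $\Delta$.

If a group acts transitively on a set and preserves a partition, then the parts have equal size, and the stabiliser of a part is transitive on that part. For a graph $Y$ and $S\subseteq V(Y)$, let $\delta(S)$ be the set of edges leaving $S$. We identify sets of edges with their indicator vectors, and write $x(F)=\sum_{e\in F}x(e)$.

\subsection{Sketch of proof of Theorem~\ref{thm:main}}

We follow the strategy that Lo, Patel and Y{\i}ld{\i}z~\cite{LPY} used to partition dense regular digraphs into few cycles. They split the double cover into bipartite expanders, building on~\cite{KLOS}. They then round a fractional solution to find a small set of edges that corrects the imbalance of every part. After that, the expanders can be handled one at a time.

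In Section~\ref{sec:exp} we split the double cover in a way that respects $\Aut(G)$ and loses only powers of $K$. This leads to a partition of $V(G)$ into pairs $A_i,B_i$ such that each $G[A_i,B_i]$ is an expander. Either $|A_i|=|B_i|$ for all $i$, or $|A_i|=|B_i|+1$ for all $i$.

In the second case we need $d$ edge-disjoint corrections, one for each colour. We find them in the multigraph obtained by contracting each $A_i\cup B_i$ (Lemma~\ref{lem:odd}). If every vertex has two or more neighbours outside its part, there is enough room to round a fractional solution. If every vertex has just one, there may be no room at all. We then use an ear decomposition to absorb the rounding errors exactly. The Petersen graph is the only graph for which this fails.

Finally, Lemma~\ref{lem:complete} extends the corrections to a $1$-factorization. We set aside a sparse random part of the expanders, and cover the edges outside it by perfect matchings, apart from some corrections kept for the end. What remains is regular and bipartite, so K\H{o}nig's theorem applies. Finishing in this way is a familiar device, used for example in~\cite{PR}. Lemma~\ref{lem:odd} is proved in Section~\ref{sec:odd} and Lemma~\ref{lem:complete} in Section~\ref{sec:complete}.

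\section{Expanders}\label{sec:exp}

We begin with two simple facts about $s_2$. The first is an application of quotient matrices.

\begin{lemma}\label{lem:pm}
Let $0<\eta<1/3$ and $D>0$. Let $H$ be a bipartite graph with classes $A,B$ of equal size in which all degrees are $(1\pm\eta)D$. If $s_2(H)<(1-3\eta)D$, then $H$ has a perfect matching.
\end{lemma}

\begin{proof}
Otherwise Hall's theorem gives $S_1\subseteq A$ whose neighbourhood $T_1$ is smaller than $S_1$. Put $S_2=A\setminus S_1$ and $T_2=B\setminus T_1$. All four sets are non-empty, $|T_2|>|S_2|$, and there are no edges between $S_1$ and $T_2$.

The $2\times2$ matrix with entries $e(S_i,T_j)/\sqrt{|S_i||T_j|}$ is therefore triangular, with diagonal entries at least $(1-\eta)D$. It is a compression of the biadjacency matrix. So its singular values are at most $(1+\eta)D$ and $s_2(H)$, respectively. Considering its determinant gives $s_2(H)\ge(1-\eta)^2D/(1+\eta)\ge(1-3\eta)D$, a contradiction.
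\end{proof}

\begin{lemma}\label{lem:sample}
Let $H$ be a bipartite graph with classes $A,B$ of size at most $n$, let $0<\theta\le1$, and let $U\subseteq A\cup B$. Suppose that $|N(u)\cap N(v)\cap U|=\theta|N(u)\cap N(v)|\pm z$ for all vertices $u,v$, not necessarily distinct. Then $s_2(H[U])^2\le\theta^2s_2(H)^2+2zn$.
\end{lemma}

\begin{proof}
Let $M$, $M_1$ and $M_2$ be the biadjacency matrices on $A\times B$, $A\times(B\cap U)$ and $(A\cap U)\times(B\cap U)$. The entries of $M_1M_1^T-\theta MM^T$ and of $M_2^TM_2-\theta M_1^TM_1$ are at most $z$ in absolute value. So both matrices have norm at most $zn$. Now apply Weyl's inequality twice.
\end{proof}

The following structural result is a vertex-transitive counterpart of the partition in~\cite{LPY}. Related invariant partitions were found in~\cite{CHM} for linear degree, and in~\cite{BBKMM} for Cayley graphs, with polynomial bounds.

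\begin{theorem}\label{thm:structure}
Let $G$ be vertex-transitive. Then there are an $\Aut(G)$-invariant partition $\mathcal V$ of $V(G)$, an integer $d'\ge0.9d$ and an involution $V\mapsto V^*$ of $\mathcal V$ such that
\begin{enumerate}[label={\rm(\roman*)}]
\item either $V^*=V$ for all $V\in\mathcal V$, or $V^*\ne V$ for all $V\in\mathcal V$;
\item each $G[V,V^*]$ is $d'$-regular and satisfies $s_2(G[V,V^*])\le(1-h)d'$.
\end{enumerate}
In particular, the parts have a common size $m\ge0.9d$, and $|\mathcal V|\le2K$.
\end{theorem}

\begin{proof}
Let $G_2$ be the double cover and let $\iota$ interchange the two copies of each vertex. The group $\Lambda=\Aut(G)\times\langle\iota\rangle$ is transitive on $G_2$. Starting with a single part, we repeatedly refine a $\Lambda$-invariant partition of $V(G_2)$.

Suppose that the current parts induce graphs of degree $d'\ge0.9d$. Let $U$ be a part, and let $\lambda$ be the second largest adjacency eigenvalue of $G_2[U]$. If $\lambda\le(1-h)d'$, we stop. Otherwise, consider the space of $\lambda$-eigenvectors orthogonal to the constant vector. Let $\Phi(u)$ be the orthogonal projection of the indicator vector of $u\in U$ onto this space. The stabiliser of $U$ preserves the space, so all $\Phi(u)$ have the same non-zero length, which we rescale to~$1$. We have $\sum_u\Phi(u)=0$ and $\sum_{v\in N(u)\cap U}\Phi(v)=\lambda\Phi(u)$. Hence
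\[
\sum_{v\in N(u)\cap U}\|\Phi(u)-\Phi(v)\|^2=2(d'-\lambda)\le2hd .
\]

Call $u,v\in U$ \emph{close} if $\|\Phi(u)-\Phi(v)\|\le1/(20K)$. Every $u$ is close to all but at most $800d/K^2$ of its neighbours in $U$. So the graph of close pairs has minimum degree at least $0.8d$, and each of its components has diameter at most $3\cdot2n/(0.8d)\le8K$. Within one component, all inner products $\langle\Phi(u),\Phi(v)\rangle$ are therefore positive. As $\sum_u\Phi(u)=0$, there are at least two components. They are permuted by the stabiliser of $U$, so their images under $\Lambda$ form an invariant refinement of the partition.

Each step at least doubles the number of parts and lowers $d'$ by at most $800d/K^2$. Parts of size at least $0.8d$ number at most $3K$. Thus there are at most $\log_2(3K)$ steps, and $d'\ge0.9d$ holds throughout.

Each final part consists of the first copy of a set $V\subseteq V(G)$ and the second copy of a set $V^*$. The sets $V$ form an $\Aut(G)$-invariant partition $\mathcal V$. Applying $\iota$ shows that $V^*\in\mathcal V$ and $V^{**}=V$. Since $\iota$ is central in $\Lambda$, it fixes all parts or none, which gives~(i). For a bipartite graph, the second largest eigenvalue is $s_2$, which gives~(ii).
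\end{proof}

We also need to know that the edges between two parts are not concentrated on a few vertices.

\begin{proposition}\label{prop:spread}
Let $G$ and $\mathcal V$ be as in Theorem~\ref{thm:structure}, and let $V,W\in\mathcal V$, possibly with $V=W$. Let $F$ be the graph of all edges with one end in $V$ and the other in $W$. Then $e(F)\ge n\Delta(F)/(8K^2)$.
\end{proposition}

\begin{proof}
We may assume that some vertex of $V$ has $\Delta(F)$ neighbours in $W$. The stabiliser of $V$ is transitive on $V$. So every vertex of $V$ has $\Delta(F)$ neighbours in some image of $W$ under this stabiliser. There are at most $2K$ images, and each is joined to $V$ by $e(F)$ edges. Hence $|V|\Delta(F)\le4Ke(F)$, and $|V|\ge n/(2K)$.
\end{proof}

\section{Balancing matchings}

In this section we state the two main lemmas and deduce Theorem~\ref{thm:main} from them.

A \emph{frame} is a partition of $V(G)$ into sets $A_1,B_1,\dots,A_k,B_k$, called \emph{sides}, where $k\le2K$. The \emph{type} of an edge is the unordered pair of (possibly equal) sides containing its ends. There are at most $K^3$ types. For $F\subseteq G$, let $F_\tau$ consist of the edges of $F$ of type $\tau$, and put
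\[
b_i(F)=\sum_{v\in A_i}d_F(v)-\sum_{v\in B_i}d_F(v).
\]
We call $F$ \emph{neutral} if $b_i(F)=0$ for all $i$. A matching $Q$ is \emph{balancing} if $b_i(Q)=|A_i|-|B_i|$ for all $i$, that is, if it leaves equally many vertices uncovered in $A_i$ and in $B_i$. Balancing matchings play the role that balanced path systems play in~\cite{LPY}.

The first lemma does not assume any symmetry.

\begin{lemma}\label{lem:complete}
Fix a frame, and let $H_i=G[A_i,B_i]$ and $H=\bigcup_iH_i$. Let $Q_1,\dots,Q_d$ be edge-disjoint balancing matchings in $G-E(H)$, and put $G'=G-\bigcup_jQ_j$. Suppose that
\begin{enumerate}[label={\rm(\roman*)}]
\item for some $D\in[2d/5,d]$, all degrees in $H$ are $D\pm n^{3/4}$, and $s_2(H_i)\le(1-h/2)D$ for all $i$;
\item each $Q_j$ has at most $K^3$ edges, and each vertex is covered by at most $\sqrt n$ of the $Q_j$;
\item $H\cup\bigcup_{j>d-a}Q_j$ is bipartite;
\item $\Delta(G'_\tau)\le K^3e(G'_\tau)/n$ for every type $\tau$.
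\end{enumerate}
Then $G$ has a $1$-factorization.
\end{lemma}

The second lemma says how many edges each $Q_j$ should use between each pair of parts. Given a partition $\{V_1,\dots,V_k\}$ of $V(G)$, the \emph{reduced graph} $Y$ is the simple graph on $[k]$ in which $ii'$ is an edge when $G$ has an edge between $V_i$ and $V_{i'}$. The number of these edges of $G$ is the \emph{multiplicity} $x(ii')$. A vector $y\in\mathbb Z_{\ge0}^{E(Y)}$ is \emph{odd} if $y(\delta(i))$ is odd for every $i\in[k]$.

\begin{lemma}\label{lem:odd}
Let $G$ be connected and vertex-transitive, with $n$ even and $G\not\cong P_\mu$ for all odd $\mu$. Suppose that the partition $\{V_1,\dots,V_k\}$ given by Theorem~\ref{thm:structure} has $V_i^*=V_i$ for all $i$, and that $m$ is odd. Then there are odd vectors $y_1,\dots,y_d$ such that
\begin{enumerate}[label={\rm(\alph*)}]
\item $y_j(E(Y))\le10K^2$ for all $j$;
\item $y_{d-a+1},\dots,y_d$ are all equal to one perfect matching $M$ of $Y$;
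\item either $d-d'=1$ and $\sum_jy_j=x$, or $\sum_jy_j\le3x/4$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:exception}, we may assume that $G\not\cong P_\mu$ for all odd $\mu$. Apply Theorem~\ref{thm:structure}. If $V^*\ne V$ for all $V$, then the pairs $V,V^*$ form a frame. We apply Lemma~\ref{lem:complete} with $D=d'$ and every $Q_j$ empty, noting that (iv) holds by Proposition~\ref{prop:spread}.

So let $\mathcal V=\{V_1,\dots,V_k\}$ with $V_i^*=V_i$ for all $i$.

\begin{claim}\label{clm:split}
There are partitions $V_i=A_i\cup B_i$ with $|A_i|=\lceil m/2\rceil$ for which Lemma~\ref{lem:complete}(i) holds with $D=d'/2$. Moreover, if $\tau$ consists of a side in $V_i$ and a side in $V_{i'}$, where possibly $i=i'$, then $G_\tau$ contains at least a fifth of the edges between $V_i$ and $V_{i'}$.
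\end{claim}

\begin{proof}[Proof of claim]
Put each vertex of $V_i$ into $A_i$ or $B_i$ by an independent fair coin. With high probability, each $V_i$ and each common neighbourhood of one or two vertices in $G[V_i]$ is halved up to an error of $n^{3/5}$. Let $F$ be the graph of edges between $V_i$ and $V_{i'}$. By McDiarmid's inequality, with high probability each corresponding type has at least $e(F)/4-n^{3/5}\Delta(F)$ edges.

Now move at most $n^{3/5}+1$ vertices in each $V_i$ to obtain $|A_i|=\lceil m/2\rceil$. The statement about types follows from Proposition~\ref{prop:spread}. The degrees in $H$ are $d'/2\pm n^{2/3}$. Finally, apply Lemma~\ref{lem:sample} to $G[V_i,V_i]$, with $U$ the union of the first copy of $A_i$ and the second copy of $B_i$. This gives $s_2(H_i)^2\le(1-h)^2D^2+2n^{5/3}\le(1-h/2)^2D^2$.
\end{proof}

By Claim~\ref{clm:split} and Proposition~\ref{prop:spread}, every type $\tau$ satisfies
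\begin{equation}\label{eq:rich}
e(G_\tau)\ge n\Delta(G_\tau)/(40K^2).
\end{equation}
If $m$ is even, we again apply Lemma~\ref{lem:complete} with every $Q_j$ empty.

Suppose that $m$ is odd, and take $y_1,\dots,y_d$ and $M$ from Lemma~\ref{lem:odd}. We build matchings $Q_j$ with at most $K^3$ edges each, using the following observation.
\begin{itemize}
\item[$(*)$] Suppose that at least a quarter of the edges of a non-empty type $\tau$ are unused. Then one of these avoids $V(Q_j)$ and also avoids every vertex already covered $\lfloor\sqrt n\rfloor$ times. After adding it to $Q_j$, at least a fifth of the edges of type $\tau$ are unused.
\end{itemize}
Indeed, at most $5K^3\sqrt n$ vertices must be avoided, and by~\eqref{eq:rich} they meet fewer than $e(G_\tau)/4$ edges of type $\tau$.

First we give $Q_j$ exactly $y_j(ii')$ edges between $V_i$ and $V_{i'}$, for each $ii'\in E(Y)$. For $j>d-a$, these edges are to join $A_i$ to $A_{i'}$. By~\eqref{eq:rich}, there are at least $2a$ such edges whenever $ii'\in M$.

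If the first alternative of Lemma~\ref{lem:odd}(c) holds, then the edges between different parts form a perfect matching of $G$. We distribute all of them as required, beginning with the indices $j>d-a$. If the second alternative holds, we use $(*)$, again beginning with $j>d-a$. For the other indices, at least a quarter of the edges between $V_i$ and $V_{i'}$ are unused at any time. So the same is true of one of the four types between these parts, and we apply $(*)$ to that type.

For $j>d-a$, the matching $Q_j$ is now balancing, since $|A_i|=|B_i|+1$. For $j\le d-a$, it covers an odd number of vertices in each $V_i$. So $|A_i\setminus V(Q_j)|-|B_i\setminus V(Q_j)|$ is even. We make this difference zero by using $(*)$ to add edges inside $A_i$ or inside $B_i$. By Lemma~\ref{lem:odd}(a), fewer than $K^3$ edges end up in $Q_j$. Each side spans at least $d^2/20$ edges, of which at most $K^3d$ are used, so $(*)$ always applies.

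Conditions (i) and (ii) of Lemma~\ref{lem:complete} hold by construction. For (iii), place $A_i\cup B_{i'}$ in one class and $B_i\cup A_{i'}$ in the other, for each $ii'\in M$ with $i<i'$. Every type has either been used up or has kept a fifth of its edges, so (iv) follows from~\eqref{eq:rich}. Hence $G$ has a $1$-factorization.
\end{proof}

\section{Proof of Lemma~\ref{lem:odd}}\label{sec:odd}

The difficult case is $d-d'=1$, where we need an exact $1$-factorization of the reduced multigraph. Lov\'asz's theorem on the matching lattice~\cite{Lov} expresses its multiplicity vector as an integer combination of perfect matchings, but the coefficients may be negative and large. We show that they can be made non-negative once the multiplicities exceed a fixed power of the order. The idea is to remove the rounding error one coordinate at a time, and to round again after every step so that the error cannot grow.

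\subsection{Perfect matchings in bricks}

Let $Y$ be a graph of even order $k$. A vector $x\in\mathbb R^{E(Y)}$ is \emph{regular} if $x(\delta(v))$ takes the same value $\deg(x)$ at every vertex $v$. An odd set $S\subseteq V(Y)$ is \emph{non-trivial} if $3\le|S|\le k-3$.

\begin{theorem}[Edmonds~\cite{Edm}; Edmonds and Johnson~\cite{EJ}]\label{thm:polytope}
Let $Y$ have even order, and let $x\in\mathbb R_{\ge0}^{E(Y)}$.
\begin{enumerate}[label={\rm(\roman*)}]
\item The vector $x$ is a non-negative combination of perfect matchings if and only if it is regular and $x(\delta(S))\ge\deg(x)$ for all odd sets $S$.
\item If $x(\delta(S))\ge1$ for all odd sets $S$, then $x$ is coordinatewise at least a convex combination of spanning subgraphs in which all degrees are odd.
\end{enumerate}
\end{theorem}

A connected graph is \emph{matching covered} if every edge lies in a perfect matching. It is a \emph{brick} if, in addition, it is not bipartite, and for every non-trivial odd set $S$ some perfect matching has more than one edge in $\delta(S)$. An \emph{ear} of a subgraph $Y'$ is a path of odd length that has its ends, but none of its edges or inner vertices, in $Y'$.

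\begin{theorem}[de Carvalho, Lucchesi and Murty~\cite{CLM}]\label{thm:ears}
Let $Y$ be a simple brick other than the Petersen graph. Then there are matching covered subgraphs $K_2=Y_1\subset Y_2\subset\dots\subset Y_q=Y$ such that each $Y_i$ with $i\ge2$ arises from $Y_{i-1}$ by adding one ear, except for exactly one index $i$, at which two vertex-disjoint ears are added.
\end{theorem}

\begin{lemma}\label{lem:cone}
Let $Y$ be a simple brick on $k$ vertices other than the Petersen graph, and let $x$ be a regular integer vector. Suppose that $x(e)\ge k^9$ for every edge $e$, and that $x(\delta(S))\ge\deg(x)+k^9$ for every non-trivial odd set $S$. Then $x$ is a sum of perfect matchings.
\end{lemma}

\begin{proof}
Take $Y_1,\dots,Y_q$ from Theorem~\ref{thm:ears}. There are $q$ ears in total, and each raises the number of edges minus the number of vertices by one. So $q=e(Y)-k+1\le k^2$. As $Y$ is connected and not bipartite, its incidence matrix has rank $k$. Hence the space $\mathcal W$ of regular vectors has dimension $q$.

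As in~\cite{CLM}, the ears give a triangular basis of $\mathcal W$. Let $e_1$ be the edge of $Y_1$. For $i\ge2$, let $e_i$ be the first edge of an ear added at step $i$. Take a perfect matching of $Y_i$ containing $e_i$, and extend it to a perfect matching $M_i$ of $Y$ by pairing the inner vertices of each later ear along that ear. Then $e_i\in M_i$, and $e_j\notin M_i$ for $j>i$. It follows that $M_1,\dots,M_q$ is a basis of $\mathcal W$, and that
\[
\mathcal W_i:=\{z\in\mathcal W: z(e_j)=0\text{ for all }j>i\}=\operatorname{span}(M_1,\dots,M_i).
\]
Let $\mathcal C$ be the cone generated by all perfect matchings. Put $L=k^2q$ and $Z_i=L(M_1+\dots+M_i)$. We need two facts.
\begin{enumerate}[label={\rm(\Alph*)}]
\item If $y\in\mathcal C\cap\mathcal W_i$ is integral, then $y$ is a sum of perfect matchings plus an integral vector $z\in\mathcal W_i$ with all entries in $[0,q]$.
\item If $z\in\mathcal W_i$ has all entries in $[-q,q]$, then $Z_i+z\in\mathcal C$.
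\end{enumerate}

For (A), use Carath\'eodory's theorem to write $y$ as a non-negative combination of at most $q$ perfect matchings, and round the coefficients down. The remainder $z$ is regular and satisfies $0\le z\le y$, so it lies in $\mathcal W_i$.

For (B), let $\ell$ be one of the linear forms $y\mapsto y(e)$ or $y\mapsto y(\delta(S))-\deg(y)$ that define $\mathcal C$ inside $\mathcal W$ by Theorem~\ref{thm:polytope}(i). It takes non-negative integer values on perfect matchings. If it vanishes on $M_1,\dots,M_i$, then it vanishes on $\mathcal W_i$. Otherwise $\ell(Z_i)\ge L\ge|\ell(z)|$. In both cases $\ell(Z_i+z)\ge0$.

We now show, by downward induction on $i$, that
\begin{equation}\label{eq:induct}
x=(\text{a sum of perfect matchings})+Z_1+\dots+Z_i+z_i
\end{equation}
for some integral $z_i\in\mathcal W_i$ with all entries in $[-q,q]$. The vector $Z_1+\dots+Z_q$ is a sum of at most $k^8$ perfect matchings. Hence $x-Z_1-\dots-Z_q\in\mathcal C$, by our hypotheses and Theorem~\ref{thm:polytope}(i). So (A) gives the case $i=q$.

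Suppose that \eqref{eq:induct} holds for some $i\ge1$. By (B) and (A), the vector $Z_i+z_i$ is a sum of perfect matchings plus an integral $z\in\mathcal W_i$ with entries in $[0,q]$. Add $z(e_i)$ copies of $M_i$ to the sum, and put $z_{i-1}=z-z(e_i)M_i$. This vector lies in $\mathcal W_{i-1}$ and has entries in $[-q,q]$, as required. Since $\mathcal W_0=\{0\}$, the case $i=0$ proves the lemma.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:odd}}

The two claims below are proved by the usual uncrossing of minimum cuts (see~\cite[Chapter~3]{GR}).

\begin{proof}[Proof of Lemma~\ref{lem:odd}]
Since $n$ is even and $m$ is odd, $k$ is even. Every vertex has $t=d-d'\ge1$ neighbours outside its part. The reduced graph $Y$ is connected and vertex-transitive of even order, so it has a perfect matching $M$~\cite[Section~3.5]{GR}. By Proposition~\ref{prop:spread}, every multiplicity is at least $n/(8K^2)\ge 10a$.

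\begin{claim}\label{clm:cuts}
Every non-empty proper subset $S$ of $[k]$ satisfies $x(\delta(S))\ge\min\{t,2\}m$.
\end{claim}

\begin{proof}[Proof of claim]
Choose $S$ to minimise $x(\delta(S))$, and subject to this to minimise $|S|$. Then $|S|\le k/2$. If an image $S'\ne S$ of $S$ under $\Aut(G)$ met $S$, then by submodularity $S\cap S'$ would be a smaller minimiser. So the images of $S$ partition $[k]$. Hence all vertices of $\bigcup_{i\in S}V_i$ have the same positive number of neighbours outside this set. If $|S|=1$, the cut has $tm$ edges, and otherwise it has at least $2m$.
\end{proof}

\noindent\textbf{Case 1: $t\ge2$.}
Let $x'=\lfloor3x/4\rfloor-aM$, where the rounding is coordinatewise. Then $x'\ge0$. By Claim~\ref{clm:cuts} and since $m\ge0.9d$, every odd set $S$ satisfies
\[
x'(\delta(S))\ge3m/2-k^2-ak\ge d+k^2 .
\]
Apply Theorem~\ref{thm:polytope}(ii) to $x'/(d+k^2)$. By Carath\'eodory's theorem, we may assume that the convex combination has at most $k^2$ terms. Multiply it by $d+k^2$ and round the coefficients down. This gives at least $d$ odd vectors with entries in $\{0,1\}$ whose sum is at most $x'$. We take $d-a$ of them, followed by $a$ copies of $M$.

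\medskip
\noindent\textbf{Case 2: $t=1$.}
The edges between different parts form an invariant perfect matching of $G$. Since $G$ is vertex-transitive, $\Aut(G)$ is transitive on the ordered edges of this matching, and so on those of $Y$. Thus all multiplicities have a common value $\mu$, and $Y$ is regular of degree $r$, where $r\mu=m$. In particular, $r$ and $\mu$ are odd, and $\mu\ge m/k\ge d/(3K)$. Each $G[V_i]$ is $(d-1)$-regular of odd order, so $d$ is odd and $d\le m$.

\begin{claim}\label{clm:brick}
If $Y$ is not bipartite, then $|\delta(S)|>r$ whenever $2\le|S|\le k-2$, and $Y$ is a brick.
\end{claim}

\begin{proof}[Proof of claim]
Here $r\ge3$, and every cut of $Y$ has at least $r$ edges by Claim~\ref{clm:cuts}. Suppose that $S$ is a smallest set with $2\le|S|\le k-2$ and $|\delta(S)|=r$. Then $|S|\le k/2$, and $S$ spans an edge. An automorphism taking this edge into $\delta(S)$ gives an image $S'\ne S$ that meets $S$. We have
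\[
|\delta(S\cap S')|+|\delta(S\cup S')|\le2r\qquad\text{and}\qquad|\delta(S\setminus S')|+|\delta(S'\setminus S)|\le2r ,
\]
so all four cuts have exactly $r$ edges. By minimality, $|S\cap S'|=|S\setminus S'|=1$. But then $|\delta(S)|=2r-2>r$, a contradiction.

By Theorem~\ref{thm:polytope}(i), the constant vector $1/r$ is a convex combination of perfect matchings. It is positive, and its sum over $\delta(S)$ exceeds $1$ for every non-trivial odd set $S$. Hence $Y$ is a brick.
\end{proof}

Suppose first that $Y$ is not the Petersen graph. We show that $x-aM$ is a sum of perfect matchings. If $Y$ is bipartite, this is K\H{o}nig's theorem. Otherwise, all entries of $x-aM$ are at least $\mu-a$. By Claim~\ref{clm:brick}, its sum over any non-trivial odd cut exceeds its degree by at least $\mu-ak$. Since $\mu-ak\ge\mu/2\ge k^9$, Lemma~\ref{lem:cone} applies. Thus $x$ is a sum of $m$ perfect matchings, at least $a$ of which equal $M$.

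Suppose next that $Y$ is the Petersen graph. If $d=m$, then every $V_i$ is a clique and $G\cong P_\mu$, which we have excluded. So $d\le m-2$. Each edge of $Y$ lies in two of its six perfect matchings. Hence $x$ is the sum of the odd vector $E(Y)$ and $(\mu-1)/2\ge a$ copies of each perfect matching. This makes $m-2$ odd vectors in total.

In both situations $x$ is a sum of $b$ odd vectors, where $d\le b\le n$ and $b-d$ is even. Each has total weight at most $3k/2$, and at least $a$ of them equal $M$. Choose $d$ of these vectors, ending with $a$ copies of $M$. Split the other $b-d$ into pairs, and add the pairs to the first $d-a$ chosen vectors as evenly as possible. Each resulting vector is a sum of an odd number of odd vectors, so it is odd. Its total weight is at most $(2K+3)\cdot3K\le10K^2$. These are the required $y_j$.
\end{proof}

\section{Proof of Lemma~\ref{lem:complete}}\label{sec:complete}

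We set aside a random subgraph $\Gamma$ of $H$, and colour nearly all of $G'-E(\Gamma)$ with almost perfect matchings. From each of these we discard a few random edges, so that the rest is neutral. The uncovered vertices then form a random-like set, which can be matched inside $\Gamma$. The edges that remain uncoloured are split into small neutral matchings and covered using a few more colours.

\subsection{Preliminaries}

We use the following special case of~\cite[Theorem~1.2]{EGJ}.

\begin{theorem}[Ehard, Glock and Joos~\cite{EGJ}]\label{thm:EGJ}
There is $\varepsilon\in(0,1/10)$ such that the following holds for all large $\Delta$. Let $\mathcal H$ be a $3$-uniform hypergraph with at most $\Delta^{10}$ edges, maximum degree at most $\Delta$ and maximum codegree at most $1$. Let $\mathcal F$ be a family of at most $\Delta^{10}$ subsets of $E(\mathcal H)$, each of size at least $\Delta^{5/4}$. Then $\mathcal H$ has a matching $\mathcal M$ with $|\mathcal M\cap W|=(1\pm\Delta^{-\varepsilon})|W|/\Delta$ for all $W\in\mathcal F$.
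\end{theorem}

Whether a set of edges is neutral depends only on how many edges of each type it has. So we may speak of neutral vectors of non-negative integers indexed by the types. Such a vector is \emph{short} if the sum of its entries is at most $2k$.

\begin{proposition}\label{prop:short}
Every neutral vector is a sum of short neutral vectors.
\end{proposition}

\begin{proof}
Regard the vector as a multiset of edges between sides. For each $i$, pair the edge-ends in $A_i$ with the edge-ends in $B_i$. This splits the edges into cyclic sequences, in which an edge arriving at $A_i$ is followed by one leaving $B_i$, and vice versa. Every such sequence is neutral. If a sequence has more than $2k$ edges, then two of them leave the same side, and it splits there into two shorter sequences of the same kind.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:complete}}

\begin{proof}[Proof of Lemma~\ref{lem:complete}]
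Let $\xi=n^{-\varepsilon/2}$, with $\varepsilon$ as in Theorem~\ref{thm:EGJ}, and let $D'=\rho D$.

\medskip
\noindent\textbf{Step 1: The reservoir.}
Form $\Gamma\subseteq H$ by keeping each edge independently with probability $\rho$. With high probability, all degrees in $\Gamma$ are $D'\pm2n^{3/4}$, and the codegree of any two distinct vertices is $\rho^2$ times their codegree in $H$, up to an error of $n^{2/3}$. Fix such a $\Gamma$. Comparing Gram matrices as in Lemma~\ref{lem:sample} gives
\[
s_2(\Gamma[A_i,B_i])^2\le\rho^2s_2(H_i)^2+2n^{5/3}\le(1-h/3)^2D'^2 .
\]
Call $\Gamma'\subseteq\Gamma$ \emph{large} if it is obtained by deleting at most $2\sqrt p\,d$ edges at each vertex. Since $hD'\ge0.4K^{-7}d$ and $\sqrt p=K^{-10}$, every large $\Gamma'$ satisfies
\begin{equation}\label{eq:large}
d_{\Gamma'}(v)=(1\pm h/1000)D'\quad\text{for all }v,\qquad s_2(\Gamma'[A_i,B_i])\le(1-h/4)D'\quad\text{for all }i.
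\end{equation}

Let $F=G'-E(\Gamma)$, $d_1=\Delta(F)$ and $e_\tau=e(F_\tau)$. All degrees in $F$ are $d-D'\pm3n^{3/4}$. As $G$ is $d$-regular and the $d$ matchings $Q_j$ are balancing, $G'$ is neutral. So is $\Gamma$, and hence so is $F$. Removing $\Gamma$ leaves at least half of each type, so (iv) gives
\begin{equation}\label{eq:spreadF}
\Delta(F_\tau)\le K^4e_\tau/n\quad\text{for all }\tau .
\end{equation}

\noindent\textbf{Step 2: Almost perfect matchings.}
Define a hypergraph on $E(F)\cup(V(G)\times[d_1])$. It has an edge $\{uv,(u,j),(v,j)\}$ whenever $uv\in E(F)$, $j\in[d_1]$ and $u,v\notin V(Q_j)$. Its degrees are at most $d_1$ and its codegrees at most $1$. A matching in it is the same as a collection of edge-disjoint matchings $N_1,\dots,N_{d_1}$ in $F$ such that $N_j$ avoids $V(Q_j)$.

Apply Theorem~\ref{thm:EGJ} with $\Delta=d_1$ to the following sets.
\begin{itemize}
\item For each vertex $v$, take the hyperedges whose edge of $F$ contains $v$. By (ii), there are at least $d_1(d_1-7n^{3/4})$ of them.
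\item For each $j$ and each $\tau$ with $e_\tau\ge n^{3/2}$, take the hyperedges of index $j$ whose edge of $F$ has type $\tau$. By (ii) and~\eqref{eq:spreadF}, there are at least $(1-2K^7/n)e_\tau$ of them.
\end{itemize}
We obtain matchings $N_j$ such that every vertex is covered by at least $d_1-\xi n$ of them, and
\begin{equation}\label{eq:counts}
|N_j\cap F_\tau|\ge e_\tau/d_1-\xi n\quad\text{for all }j\text{ and }\tau .
\end{equation}
(For $e_\tau<n^{3/2}$ the right-hand side is negative.) Note that $\sum_\tau e_\tau/d_1\ge n/2-\xi n$, while $|N_j|\le n/2$. So each $N_j$ misses at most $K^{O(1)}\xi n$ vertices, and $|N_j\cap F_\tau|=e_\tau/d_1\pm K^{O(1)}\xi n$.

By Proposition~\ref{prop:short} and Carath\'eodory's theorem, the vector with entries $(1-p)e_\tau/d_1$ is a non-negative combination $\sum_s\lambda_sz_s$ of at most $K^3$ short neutral vectors. Put
\[
w=\sum_s\max\{0,\lfloor\lambda_s-\xi n\rfloor\}\,z_s .
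\]
Then $w$ is neutral, and
\begin{equation}\label{eq:w}
(1-p)e_\tau/d_1-K^{O(1)}\xi n\le w_\tau\le(1-p)e_\tau/d_1 .
\end{equation}
If $w_\tau>0$, then in fact $w_\tau\le e_\tau/d_1-\xi n$. So~\eqref{eq:counts} gives $w_\tau\le|N_j\cap F_\tau|$ for all $j$ and $\tau$.

\medskip
\noindent\textbf{Step 3: The first $d_1$ perfect matchings.}
Independently for each $j$ and $\tau$, keep a uniformly random set of $w_\tau$ edges of $N_j\cap F_\tau$. Let $N_j'$ be the set of edges kept from $N_j$, and let $U_j$ be the set of vertices not covered by $N'_j\cup Q_j$. Since $N_j'$ is neutral and $Q_j$ is balancing, $|U_j\cap A_i|=|U_j\cap B_i|$ for all $i$.

\begin{claim}\label{clm:random}
With high probability, every vertex lies in at most $4pd$ of the sets $U_j$. Moreover, for each $j$ and each fixed $T\subseteq V(G)$, we have $|T\cap U_j|=p|T|\pm K^{O(1)}\xi n$ with probability at least $1-n^{-5}$.
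\end{claim}

\begin{proof}[Proof of claim]
An edge of $N_j\cap F_\tau$ is discarded with probability $\pi_{j\tau}=1-w_\tau/|N_j\cap F_\tau|$. By~\eqref{eq:w} and the estimate after~\eqref{eq:counts},
\begin{equation}\label{eq:pi}
|\pi_{j\tau}-p|\cdot|N_j\cap F_\tau|\le K^{O(1)}\xi n .
\end{equation}
In particular, $\pi_{j\tau}\le2p$ when $e_\tau\ge\sqrt\xi\,n^2$. By~\eqref{eq:spreadF}, a vertex $v$ meets at most $K^7\sqrt\xi\,n$ edges of the other types. Also, $v$ is missed by at most $\xi n$ of the $N_j$. So the expected number of $j$ with $v\in U_j$ is at most $3pd$. These events are independent, and the first statement follows.

By~\eqref{eq:pi}, and since $N_j$ misses few vertices, $\mathbb E|T\cap U_j|=p|T|\pm K^{O(1)}\xi n$. For each type, the number of discarded edges with exactly one end in $T$ is hypergeometric, and so is the number with two ends in $T$. With probability at least $1-n^{-5}$, all these numbers are within $n^{3/5}$ of their means. This gives the second statement.
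\end{proof}

We reveal $U_1,U_2,\dots$ in turn, and find edge-disjoint perfect matchings of the graphs $\Gamma[U_j]$. Let $\Gamma'$ be the unused part of $\Gamma$ before step $j$. As long as no vertex has been in more than $4pd$ of the earlier sets, $\Gamma'$ is large. Moreover, $U_j$ is independent of $\Gamma'$.

Apply the second statement of Claim~\ref{clm:random} to the common neighbourhoods in $\Gamma'$ of one or two vertices. By~\eqref{eq:large} and Lemma~\ref{lem:sample}, with probability at least $1-n^{-3}$, each graph $\Gamma'[U_j\cap A_i,U_j\cap B_i]$ has all degrees $(1\pm h/100)pD'$ and has $s_2\le(1-h/5)pD'$. It then has a perfect matching by Lemma~\ref{lem:pm}. Together with $N_j'\cup Q_j$, these matchings form a perfect matching of $G$.

With high probability all $d_1$ steps succeed and the first statement of Claim~\ref{clm:random} holds. Fix such an outcome, and let $F'=F-\bigcup_jN_j'$. Then $F'$ is neutral, and~\eqref{eq:w} gives $e(F'_\tau)\ge pe_\tau$ for all $\tau$. A vertex is covered by $N_j'$ unless it lies in $U_j\cup V(Q_j)$. Hence $\Delta(F')\le4pd+\sqrt n\le5pd$.

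\medskip
\noindent\textbf{Step 4: Covering $F'$.}

\begin{claim}\label{clm:mini}
The edges of $F'$ can be partitioned into neutral matchings with at most $2k$ edges each.
\end{claim}

\begin{proof}[Proof of claim]
Write the vector $(e(F'_\tau))_\tau$ as a sum of short neutral vectors. View each summand as a box with a prescribed number of places for each type. We fill the places one type at a time, in non-decreasing order of $e_\tau$, so that the edges in each box are disjoint.

Suppose that this has been done for the types before $\tau$, where $e_\tau>0$. Distribute $F'_\tau$ over its places so as to minimise the number of intersecting pairs of edges that share a box. Suppose that some edge $e$ of type $\tau$ meets another edge in its box.

By~\eqref{eq:spreadF} and the ordering of the types, each vertex lies in at most $K^7e_\tau/n$ of the edges placed so far. A box has at most $2k$ edges. So only $K^{O(1)}e_\tau/n<pe_\tau$ edges $f\in F'_\tau$ meet an edge in the box of $e$, or share a box with an edge meeting $e$. Choose $f\in F'_\tau$ with neither property. Interchanging $e$ and $f$ lowers the number of intersecting pairs, a contradiction.
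\end{proof}

Let $d_2=\lceil\sqrt p\,d\rceil$. Since $d_1=d-D'\pm3n^{3/4}$, we have
\begin{equation}\label{eq:last}
d-a\le d_1+d_2\le d .
\end{equation}
There are at most $3pdn$ matchings in Claim~\ref{clm:mini}, each covering at most $8K$ vertices. We assign them greedily to the indices $j$ with $d_1<j\le d_1+d_2$. We require that each index receives at most $10\sqrt p\,n$ of them, and that these are vertex-disjoint from each other and from $Q_j$. At any stage at most $d_2/3$ indices are full, and at most $8K(5pd+\sqrt n)<d_2/3$ further indices are excluded by a common vertex. So the assignment is possible.

Let $Q_j'$ be the union of $Q_j$ and the matchings assigned to $j$. This is a balancing matching covering at most $100K^2\sqrt p\,d\le hD'/1000$ vertices. We extend the $Q'_j$ to perfect matchings one after another. The unused part $\Gamma'$ of $\Gamma$ stays large, as $4pd+d_2\le2\sqrt p\,d$. By~\eqref{eq:large}, each graph $\Gamma'[A_i,B_i]-V(Q_j')$ has all degrees $(1\pm h/100)D'$ and has $s_2\le(1-h/4)D'$. Its classes have equal size, so Lemma~\ref{lem:pm} provides the required perfect matching.

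\medskip
\noindent\textbf{Step 5: The remaining edges.}
We have found $d_1+d_2$ edge-disjoint perfect matchings of $G$. They cover $F$ and all $Q_j$ with $j\le d_1+d_2$. The remaining graph is regular, and by~\eqref{eq:last} it is contained in $H\cup\bigcup_{j>d-a}Q_j$. It is therefore bipartite by (iii), and K\H{o}nig's theorem completes the $1$-factorization.
\end{proof}

\section{Conclusion}\label{sec:conc}

\subsection{Smaller degrees}

Let $Y$ be a connected graph of odd degree $r$ whose automorphism group is transitive on ordered edges, and let $\mu$ be odd. Using $Y$ in place of $P$ in the definition of $P_\mu$ gives a vertex-transitive graph of degree $r\mu$. As in Proposition~\ref{prop:exception}, a $1$-factorization of this graph yields $r\mu$ perfect matchings of $Y$ that cover each edge exactly $\mu$ times.

Lemma~\ref{lem:cone} finds such matchings only when $\mu$ exceeds a power of $|V(Y)|$. For $\mu=1$ and $r=3$, the question is whether $Y$ can be a snark other than the Petersen graph. So removing the degree condition would require new ideas about sparse graphs. It may be more realistic to start with the following.

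\begin{problem}
Does Theorem~\ref{thm:main} hold with $n^{1-c}$ replaced by $n^{\beta}$, for every fixed $\beta>0$ and all sufficiently large $n$?
\end{problem}

\subsection{Hamilton decompositions}

The examples of Bryant and Dean~\cite{BD} consist of cliques joined by a perfect matching, which is the situation in Case~2 of Lemma~\ref{lem:odd}. It would be interesting to know whether every connected vertex-transitive graph of degree at least $n^{1-c}$ with no Hamilton decomposition can be split into dense pieces by deleting an invariant perfect matching.

\end{document}
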